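# The growth type of a morphic word is determined by its factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Rigo proved that in a word generated by two independent substitutions, at least one of exponential growth, every recurrent factor has bounded gaps. They conjectured that a word generated by any two independent substitutions is ultimately periodic. We prove this conjecture in a stronger form: it suffices that the two substitutions generate words with the same set of factors. The morphisms may be non-primitive, erasing, or of polynomial growth. We also extend the finitary Cobham theorem of Byszewski, Konieczny and Krawczyk from automatic sequences to growing substitutions.

## 1. Introduction

Write $L(x)$ for the set of finite factors of a word $x$. A factor is *recurrent* if it occurs infinitely often, and $x$ is *recurrent* if all its factors are. We write $f\asymp g$ if $f/g$ eventually lies between two positive constants.

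A *presentation* of $x\in\Gamma^{\mathbb N}$ is a triple $(\sigma,\varphi,a)$. Here $\sigma:A^*\to A^*$ and $\varphi:A^*\to\Gamma^*$ are morphisms, possibly erasing, $\sigma(a)$ begins with the letter $a$, and the words $\varphi\sigma^n(a)$ are prefixes of $x$ of unbounded length. By Lemma 2.1 there are $d\in\mathbb N$ and $\alpha\ge1$ with
$$|\varphi\sigma^n(a)|\asymp n^d\alpha^n .$$
We call $(d,\alpha)$ the *type* of the presentation. Types $(d,\alpha)$ and $(e,\beta)$ are *equivalent* if $d=e$ and $\alpha^p=\beta^q$ for some integers $p,q\ge1$. Two substitutions are independent in the sense of Durand and Rigo [DR] exactly when their growth types are inequivalent.

### Previous results

Let $x$ and $y$ be generated by substitutions of types $(d,\alpha)$ and $(e,\beta)$.

- **The case $x=y$.** The main theorem of [DR] gives bounded gaps for recurrent factors when the types are inequivalent and $(\alpha,\beta)\ne(1,1)$. That paper deduces ultimate periodicity when exactly one of $\alpha,\beta$ equals $1$, and conjectures it for all inequivalent types. Durand [D3], extending Cobham [Co], proved ultimate periodicity when $\alpha,\beta>1$ are multiplicatively independent.
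- **The case $L(x)=L(y)$.** For multiplicatively independent $\alpha,\beta>1$, ultimate periodicity was proved by Fagnot [F] for constant-length substitutions and by Durand [D1, D2] for primitive substitutions.
- **Common factors.** Byszewski, Konieczny and Krawczyk [BKK] described $L(x)\cap L(y)$ for automatic sequences in multiplicatively independent bases. They noted that their description fails for general substitutions if only the dominant eigenvalues are assumed independent.

### New results

**Theorem A.** *Let $x$ and $y$ have presentations of inequivalent types. If $L(x)=L(y)$, then $x$ and $y$ are ultimately periodic.*

The equivalence relation cannot be refined, since replacing $\sigma$ by $\sigma^p$ changes $(d,\alpha)$ into $(d,\alpha^p)$.

Theorem A goes beyond [DR] and [D3] in three ways. It covers two polynomial substitutions of different degrees. It covers multiplicatively dependent $\alpha,\beta>1$ with $d\ne e$. In every case it weakens $x=y$ to $L(x)=L(y)$. Its proof does not use the theorems of [DR] or [D3].

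**Corollary.**

1. *The Durand–Rigo conjecture holds: a word that is a letter-to-letter image of proper fixed points of two independent substitutions is ultimately periodic.*
2. *Let $X\subseteq\mathbb N$ be recognizable in two abstract numeration systems whose languages have $\asymp n^d\alpha^n$ and $\asymp n^e\beta^n$ words of length at most $n$. If these types are inequivalent, then $X$ is ultimately periodic.*
3. *If the orbit closures of $x$ and $y$ under the shift have a common infinite subshift factor, then any presentations of $x$ and $y$ have equivalent types.*

A manuscript of Charlier, Leroy and Rigo [CLR1] announces a Cobham theorem for "independent" abstract numeration systems. I have seen only its opening, so I make no priority claim over it for parts 1 and 2. The announced result concerns the case $x=y$, and the same authors' paper [CLR2] describes polynomial growth as only partially covered.

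A substitution $\sigma$ is *growing* if $|\sigma^n(c)|\to\infty$ for every letter $c$. The *rate* of $c$ is $\lim|\sigma^n(c)|^{1/n}$.

**Theorem B.** *Let $x$ and $y$ be letter-to-letter images of fixed points of growing substitutions $\sigma$ and $\tau$. Suppose that the rate of each letter of $\sigma$ is multiplicatively independent of the rate of each letter of $\tau$. Then $L(x)\cap L(y)$ is a finite union of sets $L(\cdots vvv\,u\,www\cdots)$, where $u,v,w$ are possibly empty words.*

For constant-length substitutions this is the description of common factors in [BKK, Theorem C].

The main idea is to compare the positions at which new gap lengths first appear, rather than the sizes of the longest gaps as in [DR]. Section 3 shows that these positions determine the type. Section 4 recovers enough of this information from the language alone. Section 5 treats bounded gaps.

## 2. Normal presentations

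The reductions in this section are variants of standard ones; see [CN, Q, BKK].

Let $\operatorname{alph}(w)$ be the set of letters of $w$. Put $T_k(w)=\varphi\sigma^k(w)$. For a letter $c$, we call $T_k(c)$ a *tile of level $k$*. Write $z=\lim\sigma^n(a)$. Then $x=T_k(z)$ is cut into tiles of level $k$.

A sequence of non-negative integers is *tame* if one of the following holds.

- It is eventually a polynomial. Its *rate* is then $1$.
- It equals $Q(k)\theta^k+O(\rho^k)$, where $1\le\rho<\theta$, the number $\theta$ is algebraic, and $Q$ is a polynomial with real algebraic coefficients and positive leading coefficient. Its *rate* is then $\theta$.

Shifts, finite sums and partial sums of tame sequences are tame, and their rate is the largest rate involved. A tame sequence is either eventually constant or eventually strictly increasing.

A set $E\subseteq A$ is *invariant* if $c\in E\iff\sigma(c)\in E^*$ for every letter $c$. For $c\notin E$, let $\mathrm{first}(c)$ and $\mathrm{last}(c)$ be the first and last letters of $\sigma(c)$ outside $E$.

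The pair $(\sigma,\varphi)$ is *normal* if:

- **(N1)** $\sigma$ and $\varphi$ are non-erasing, and $\operatorname{alph}\sigma^n(c)=\operatorname{alph}\sigma(c)$ for all letters $c$ and all $n\ge1$;
- **(N2)** each sequence $k\mapsto|T_k(c)|$ is tame;
- **(N3)** for each invariant set, the maps $\mathrm{first}$ and $\mathrm{last}$ are idempotent.

A presentation is *normal* if $(\sigma,\varphi)$ is normal and every letter occurs in $z$.

**Lemma 2.1.** *Every presentation has a type $(d,\alpha)$, and the same word has a normal presentation of type $(d,\alpha^p)$ for some $p\geq 1$. If $\sigma$ and $\varphi$ are non-erasing, it suffices to discard unused letters and replace $\sigma$ by a power.*

*Proof.* Discard the letters not occurring in $z$. Every self-map of a finite set has an idempotent power. Applying this to the map induced by $\sigma$ on subsets of $A$, we pass to a power satisfying the alphabet condition in (N1).

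If one of the morphisms is erasing, replace $\varphi$ by $\varphi\sigma$. Then the tiles of any letter are either all empty or all non-empty. Delete the letters of the first kind from $A$ and from all images under $\sigma$. The remaining tiles are unchanged, and both morphisms become non-erasing.

Pass to a further power such that the diagonal blocks in the Frobenius form of the incidence matrix are primitive or zero. Restrict the matrix to the letters reachable from $c$, and let $\theta\ge1$ be its spectral radius. If $\theta=1$, all eigenvalues are $0$ or $1$, so $|T_k(c)|$ is eventually polynomial. If $\theta>1$, then $\theta$ is the only eigenvalue of modulus $\theta$, so $|T_k(c)|=Q(k)\theta^k+O(\rho^k)$. The leading coefficient of $Q$ is positive because $|T_k(c)|\ge|\sigma^k(c)|\ge\mathrm{const}\cdot\theta^k$. This gives (N2).

By (N1), all powers of $\sigma$ have the same invariant sets. The maps $\mathrm{first}$ and $\mathrm{last}$ for $\sigma^n$ are the $n$-th iterates of those for $\sigma$. One more power therefore gives (N3).

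The new $n$-th prefix is the old $(pn+q)$-th prefix, for fixed $p\ge1$ and $q\ge0$. The old prefix lengths are non-decreasing, so the assertions about types follow. ∎

For a normal pair, write $c\to c'$ if $c'$ occurs in $\sigma(c)$. This relation is transitive by (N1). Let $D$ be the complement of an invariant set. Every letter of $D$ has a successor in $D$. Hence every letter of $D$ leads to a sink strongly connected component $D'$ of the graph on $D$, and
$$D\cap\operatorname{alph}\sigma(c)=D'\qquad\text{for all }c\in D'.$$
We call $D'$ a *terminal class of $D$*.

For a map $F$ from $\Gamma^m$ to a finite alphabet, define the word $x^F$ by $x^F_i=F(x_i\cdots x_{i+m-1})$.

**Lemma 2.2.** *A normal presentation of $x$ yields a non-erasing presentation of $x^F$ of the same type. Its letters are the factors $c_1\cdots c_m$ of $z$, and the level-$k$ tile of $[c_1\cdots c_m]$ has length $|T_k(c_1)|$. The level-$k$ tilings of $x$ and $x^F$ have the same cut points.*

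*Proof.* For $w=c_1\cdots c_m$, let $\sigma'([w])$ list the first $|\sigma(c_1)|$ factors of length $m$ of $\sigma(w)$. Let $\varphi'([w])$ list the values of $F$ on the first $|\varphi(c_1)|$ factors of length $m$ of $\varphi(w)$. By induction, $\varphi'\sigma'^k([w])$ lists the values of $F$ on the first $|T_k(c_1)|$ factors of length $m$ of $T_k(w)$. Take the prefix of $z$ of length $m$ as initial letter. ∎

Let $(\sigma,\varphi)$ be normal and let $E$ be invariant. An *$E$-run* of a word is a possibly empty factor in $E^*$ flanked on both sides by letters outside $E$. A *seed* is a factor $\kappa=cvc'$ of the image of a letter, with $c,c'\notin E$ and $v\in E^*$. Let $r_\kappa(k)$ be the $E$-run of $\sigma^k(\kappa)$ that extends the middle block $\sigma^k(v)$.

**Lemma 2.3.** *Every $E$-run of $\sigma^n(b)$ is a word $r_\kappa(k)$, where $k<n$ and $\kappa$ is a seed in the image of a letter of $\sigma^{n-1-k}(b)$. For each seed $\kappa$ there are $s,t,p\in E^*$ such that, for all $k\ge1$,*
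$$r_\kappa(k)=s\,\sigma(s)\cdots\sigma^{k-2}(s)\;\sigma^{k-1}(t)\;\sigma^{k-2}(p)\cdots\sigma(p)\,p. \tag{1}$$
*The two letters flanking $r_\kappa(k)$ are the same for all $k\ge1$.*

*Proof.* In the derivation tree of $\sigma^n(b)$, take the last common ancestor of the two flanking letters. Its children leading to these letters are outside $E$, and the children between them are in $E$. This gives the seed.

For $k\ge1$, the flanking letters are $\mathrm{last}(c)$ and $\mathrm{first}(c')$, by (N3). Let $s$ be the longest suffix of $\sigma(\mathrm{last}(c))$ in $E^*$, and let $p$ be the longest prefix of $\sigma(\mathrm{first}(c'))$ in $E^*$. Then $r_\kappa(k+1)=s\,\sigma(r_\kappa(k))\,p$ for $k\ge1$. Take $t=r_\kappa(1)$. ∎

## 3. Unbounded gaps determine the type

A *gap* of a binary word is an integer $g\ge0$ such that $10^g1$ is a factor.

A *nested system* is a sequence $B_n=T_n(b)$, where $(\sigma,\varphi)$ is normal, $\varphi$ takes values in $\{0,1\}^*$, and $b\to b$. Each $B_n$ is a factor of $B_{n+1}$. The prefixes $T_n(a)$ in a normal presentation of a binary word form a nested system.

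Let $G_n$ be the set of gaps of $B_n$, and put $G=\bigcup_nG_n$. The *level* of $g\in G$ is $\operatorname{lev}g=\min\{n:g\in G_n\}$.

**Lemma 3.1.** *There are finitely many unbounded tame sequences $h_i$ such that all but finitely many $g\in G$ satisfy $g=h_i(\operatorname{lev}g)$ for some $i$. Each $h_i$ has the same rate as some sequence $|T_k(c)|$. If $G$ is infinite, then $\#G_n\ge n-O(1)$ and $\#G_n=O(n)$.*

*Proof.* By (N1), the set $E=\{c:T_1(c)\in0^*\}$ is invariant. Write $B_n=T_1(\sigma^{n-1}(b))$. A gap of $B_n$ either lies inside a single tile $T_1(c)$, which allows only finitely many values, or comes from an $E$-run of $\sigma^{n-1}(b)$.

In the second case the run is $r_\kappa(k)$, where $k\le n-2$ and $\kappa$ lies in the image of a letter of $\sigma(b)$. Denote the resulting gap by $h_\kappa(k)$. For $k\ge1$, Lemma 2.3 gives
$$h_\kappa(k)=|T_1(r_\kappa(k))|+\mathrm{const}.$$
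By (1), $h_\kappa$ is tame, and if it is unbounded its rate is as claimed.

Conversely, each such $\kappa$ occurs in $\sigma^2(b)$, so $h_\kappa(k)\in G_{k+3}$. Taking $n=\operatorname{lev}g$ above, we get $k\in\{n-3,n-2\}$. We may therefore use the sequences $h_\kappa(n-2)$ and $h_\kappa(n-3)$, discarding the bounded ones. This also shows that $\#G_n=O(n)$.

If $G$ is infinite, some $h_\kappa$ is eventually strictly increasing, which gives $\#G_n\ge n-O(1)$. ∎

**Proposition 3.2.** *Let $y$ be a binary word with a presentation of type $(d,\alpha)$ and with infinitely many distinct gaps. Let $f(g)$ be the length of the shortest prefix of $y$ containing $10^g1$. Let $(B_j)$ be a nested system with the same set of gaps, with level function $\operatorname{lev}$ and lengths $\ell(j)=|B_j|\asymp j^e\beta^j$. Suppose that for some integer $K\ge1$:*

1. *$f(g)\le K\,\ell(\operatorname{lev}g)$ for every gap $g$;*
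2. *for every $j$, at most $K$ gaps satisfy both $f(g)\le\ell(j)$ and $\operatorname{lev}g>j$.*

*Then $(d,\alpha)$ and $(e,\beta)$ are equivalent.*

*Proof.* We may assume that the presentation of $y$ is normal. Its prefixes form a second nested system, with lengths $\Lambda(n)\asymp n^d\alpha^n$ and level function $\operatorname{lev}'$. Clearly $f(g)\asymp\Lambda(\operatorname{lev}'g)$. The sets $G_n$ below refer to the system $(B_j)$.

**Step 1: polynomial growth.** Put $\gamma(N)=\#\{g:f(g)\le N\}$. Lemma 3.1 gives $\gamma(\Lambda(n))\asymp n$. Hence
$$\gamma(N)\asymp N^{1/d}\ \text{ if }\alpha=1,\qquad \gamma(N)\asymp\log N\ \text{ if }\alpha>1 .$$
The two hypotheses give
$$\gamma(K\ell(j))\ge\#G_j\ge j-O(1),\qquad \gamma(\ell(j))\le\#G_j+K=O(j).$$
So the same estimates for $\gamma(N)$ hold with $(e,\beta)$ in place of $(d,\alpha)$. If $\alpha=1$ or $\beta=1$, it follows that $\alpha=\beta=1$ and $d=e$. Assume from now on that $\alpha,\beta>1$.

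**Step 2: many gaps appear at the expected scale.** Let
$$I(g)=\{j:\ f(g)\le\ell(j),\ j<\operatorname{lev}g\}.$$
Hypothesis 2 gives $\sum_{g\in G_n}\#I(g)\le Kn$. Thus $H=\{g:\#I(g)\le2K\}$ satisfies $\#(H\cap G_n)\ge n/2-O(1)$.

Since $\ell$ is non-decreasing, every $g\in H$ of level greater than $2K$ satisfies $f(g)>\ell(\operatorname{lev}g-2K-1)$. Together with hypothesis 1, this gives $\Lambda(\operatorname{lev}'g)\asymp\ell(\operatorname{lev}g)$ on $H$.

Apply Lemma 3.1 to both systems. Up to finitely many elements, $H$ is a finite union of sets on each of which $g=h(\operatorname{lev}g)=h'(\operatorname{lev}'g)$, for fixed unbounded tame sequences $h,h'$. The map $\operatorname{lev}$ is injective on each of these sets, so one of them has an image $\mathcal K\subseteq\mathbb N$ of positive upper density. For $k\in\mathcal K$ we thus have integers $n=n(k)$ with
$$\Lambda(n)\asymp\ell(k),\qquad h'(n)=h(k). \tag{2}$$

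**Step 3: arithmetic.** Taking logarithms in the first relation of (2) gives
$$n(k)=ck+\lambda\log k+O(1),\qquad c=\frac{\log\beta}{\log\alpha},\quad\lambda=\frac{e-d}{\log\alpha}. \tag{3}$$
In particular $n\sim ck$. Hence either $h$ and $h'$ are eventually polynomials of the same degree $\delta\ge1$, or both have rate greater than $1$.

In the first case take $\delta$-th roots in $h'(n)=h(k)$. The $\delta$-th root of such a polynomial is an affine function plus $o(1)$. In the second case take logarithms and use $\log n=\log k+\log c+o(1)$. In both cases we obtain $n(k)=c'k+\lambda'\log k+\mu+o(1)$ for some constants $c',\lambda',\mu$. Comparison with (3) yields
$$n(k)=ck+\lambda\log k+\mu+o(1)\qquad(k\in\mathcal K). \tag{4}$$

As $\mathcal K$ has positive upper density, there is $t\ge1$ such that $k,k+t\in\mathcal K$ infinitely often. Along these $k$, the integers $n(k+t)-n(k)$ tend to $ct$. So $ct$ is a positive integer, and $\alpha^{ct}=\beta^t$.

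Multiplying (4) by $t$, we see that the distance from $t\lambda\log k+t\mu$ to $\mathbb Z$ tends to $0$ along $\mathcal K$. Suppose that $\lambda\ne0$. The $k\le X$ for which this distance is less than a small $\varepsilon$ lie in $O(\log X)$ intervals. The lengths of these intervals form a geometric progression with sum $O(\varepsilon X)$. Letting $\varepsilon\to0$ shows that $\mathcal K$ has density zero, a contradiction. Hence $\lambda=0$, that is, $d=e$. ∎

## 4. Recurrent words with unbounded gaps

**Proposition 4.1.** *Let $x$ be recurrent and not ultimately periodic, and suppose that some factor occurs in $x$ with unbounded gaps. If $L(y)=L(x)$, then any presentations of $x$ and $y$ have equivalent types.*

*Proof.* Take a normal presentation of $x$. We will construct one nested system to which both words can be compared.

**Step 1: a marker word.** Call a set of words *thin* if some word of $L(x)$ is a factor of none of its members.

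Finite sets are thin. So is the set of factors of a left- or right-infinite ultimately periodic word, because $x$ has unbounded factor complexity by the Morse–Hedlund theorem. Finite unions and finite concatenations of thin sets are thin. Indeed, if $U_i$ avoids $u_i\in L(x)$ for $i=1,2$, recurrence provides a word $u_1wu_2\in L(x)$, and both $U_1\cup U_2$ and $U_1U_2$ avoid it.

Call a letter $c$ *full* if $\{T_k(c):k\ge0\}$ is not thin. The letter $a$ is full. By the preceding remarks, the set $E$ of non-full letters is invariant.

We claim that for each $s\in E^*$ the two sets
$$\{T_0(s)T_1(s)\cdots T_k(s):k\ge0\},\qquad\{T_k(s)\cdots T_1(s)T_0(s):k\ge0\} \tag{5}$$
are thin. We treat the first; the second is symmetric.

If $|T_k(s)|$ is bounded, then $\sigma^k(s)$ is eventually periodic in $k$, so the products are prefixes of an ultimately periodic word. Otherwise $|T_k(s)|\to\infty$. Choose $u'\in L(x)$ avoided by the thin set $\{T_k(s)T_{k+1}(s):k\ge0\}$. The number of occurrences of $u'$ in the products is then bounded, whereas $L(x)$ contains words with arbitrarily many occurrences of $u'$. This proves the claim.

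Write $\sigma(a)=av$, so that $x=\varphi(a)T_0(v)T_1(v)\cdots$. The prefixes of $x$ do not form a thin set, so $v\notin E^*$. Thus $z$ begins with a full letter and contains infinitely many full letters. Every factor of $z$ in $E^*$ therefore lies in an $E$-run.

By (1) and the claim, the images under $\varphi$ of these factors form a thin set. If $w\in L(z)\cap E^*$, then also $\sigma^k(w)\in L(z)\cap E^*$. We conclude that some $u\in L(x)$ has the following property:

> **(M)** For every $k$, every occurrence of $u$ in $x$ meets a level-$k$ tile of a full letter.

Property (M) survives extending $u$. We may thus assume that $u$ contains a factor with unbounded gaps, so that $u$ itself has unbounded gaps. Put $m=|u|$.

**Step 2: the nested system.** Let $\bar x$ and $\bar y$ be the indicator words of the starting positions of $u$ in $x$ and $y$. They have the same factors, and infinitely many distinct gaps.

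Take the presentation of $\bar x$ given by Lemma 2.2, and pass to a power so that it is normal. Denote its substitution by $\bar\sigma$ and its tiles by $\bar T_k$. Let $D$ be the set of its letters $[c_1\cdots c_m]$ with $c_1$ full. The complement of $D$ is invariant. Choose a terminal class $D'$ of $D$ and a letter $b\in D'$. Put
$$B_n=\bar T_n(b),\qquad \ell(n)=|B_n|.$$
This is a nested system of factors of $\bar x$. Call the tiles $\bar T_k(c)$ with $c\in D'$ *main tiles*. We record three facts.

**(a)** *Every factor of $\bar x$ occurs in $B_n$ for all large $n$.*

The first component $b_1$ of $b$ is full. Since $b\to b$, condition (N1) gives $b_1\to b_1$. The words $T_k(b_1)$ are therefore nested, and each factor of $x$ occurs in all of them from some point on. Passing to indicator words gives (a).

**(b)** *A main tile of level $k\ge1$ contains $B_{k-1}$ and is a factor of $B_{k+1}$.*

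This holds because $c\to b\to c$ for all $c\in D'$.

**(c)** *For each $k$, every $W\in L(\bar x)$ has an occurrence in $\bar x$ in which each letter $1$ is at distance less than $m$ from a main tile of level $k$.*

Extend $W$ to the right by $m$ letters within $L(\bar x)$. By (a), we can place the extension inside a tile $B_n$ of $\bar x$ with $n>k$. By (M), for each $1$ of $W$, the $m$ positions starting there meet a level-$k$ tile of a letter of $D$. These positions lie inside $B_n$. So that letter occurs in $\bar\sigma^{n-k}(b)$, and hence belongs to $D'$.

**Step 3: comparison.** By (a), the system $(B_n)$ has the same gaps as $\bar y$. We check the hypotheses of Proposition 3.2 for $\bar y$.

*Hypothesis 1.* Take a normal presentation $(\tau,\psi,a')$ of $\bar y$, with $\tau(a')=a'v'$. The word $\bar y$ has infinitely many $1$'s, so by (N1) every block $\psi\tau^n(v')$ with $n\ge1$ contains a $1$. Consecutive prefix lengths have bounded ratio. Hence there is $C$ such that, for all $N\ge1$, the word $\bar y$ has a $1$ at some position in $[N,CN]$.

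Let $g$ be a gap of level $k$. Put $N=\ell(k+2)+m$ and choose a position $i\in[N,CN]$ with $\bar y_i=1$. The word $\bar y_{i-N}\cdots\bar y_{i+N}$ belongs to $L(\bar x)$. By (c) and (b) it contains a whole main tile of level $k+1$, and hence contains $B_k$. So $f(g)\le(C+1)N+1=O(\ell(k))$.

*Hypothesis 2.* We may assume $j\ge2$. Let $W$ be the prefix of $\bar y$ of length $\ell(j)$, placed as in (c) with $k=j-1$. Main tiles of this level have length at least $\ell(j-2)\asymp\ell(j)$. So only $O(1)$ of them come within distance $m$ of $W$.

By (b), a gap lying inside one of these main tiles has level at most $j$. Consider any other occurrence of a word $10^g1$ in $W$. Its first $1$ is either the last $1$ of a main tile, or lies outside the main tiles at distance less than $m$ from one. There are $O(1)$ such positions, uniformly in $j$.

By Proposition 3.2 and Lemmas 2.1 and 2.2, the type of the given presentation of $y$ is equivalent to that of $\ell$. Step 3 applies equally to $x$, so the two types are equivalent. ∎

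## 5. Bounded gaps

This section combines known methods. Step 1 is a recoding going back to Pansiot [P], and Step 2 is the linear recurrence argument of [DHS]. Step 3 adapts the counting argument of [D3]. Step 4 follows Durand's proof [D2] of a theorem of Holton and Zamboni [HZ].

Write $|Z|_w$ for the number of occurrences of $w$ in $Z$.

**Proposition 5.1.** *Let $x$ have a presentation of type $(d,\alpha)$, and let $\mathcal R$ be its set of non-empty recurrent factors. Suppose that $x$ is not ultimately periodic and that every word of $\mathcal R$ occurs with bounded gaps. Then $d=0$ and $\alpha>1$. For every $w\in\mathcal R$ the limit*
$$\operatorname{freq}(w)=\lim_{Z\in\mathcal R,\ |Z|\to\infty}\frac{|Z|_w}{|Z|}$$
*exists. These limits form an infinite subset of $\{s\alpha^{-k}:s\in S,\ k\in\mathbb N\}$, for some finite set $S$ of positive reals.*

*Proof.* All factors of length $p+1$ occurring far enough in $x$ are recurrent. As $x$ is not ultimately periodic, we get:

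> $(*)$ No word with period $p$ contains all words of $\mathcal R$ of length $p+1$.

Each word of $\mathcal R$ occurs in every sufficiently long factor of $x$. So by $(*)$, no non-empty word has all its powers in $L(x)$.

By Lemma 2.1 it suffices to treat a normal presentation.

**Step 1: we may assume that $\sigma$ is growing.** Let $E$ be the invariant set of letters $c$ with $|\sigma^k(c)|$ bounded. If $s\in E^*$ is non-empty, then $\sigma^k(s)$ is eventually periodic in $k$. The products in either family (5) then contain arbitrarily high powers of a fixed non-empty word, so they cannot all be factors of $x$.

It follows that $\sigma(a)\notin aE^*$, so $z$ has infinitely many letters outside $E$. It also follows that the words $s$ and $p$ in (1) are always empty. Thus
$$z=c_0v_0c_1v_1\cdots,\qquad c_i\notin E,\quad v_i\in E^*,$$
with $|v_i|$ bounded.

Take the finitely many blocks $[c_iv_ic_{i+1}]$ as new letters. Let $\sigma'([cvc'])$ list, in order, the blocks of $\sigma(cvc')$ that begin in $\sigma(c)$. Put $\varphi'([cvc'])=\varphi(cv)$. The length of $\sigma'^n([cvc'])$ is the number of letters of $\sigma^n(c)$ outside $E$, which tends to infinity. Moreover $\varphi'\sigma'^n([c_0v_0c_1])$ is a prefix of $x$ of length $|T_n(a)|+O(1)$.

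After taking a power, we may thus assume that the presentation is normal and that $\sigma$ is growing.

**Step 2: linear recurrence.** Let $B$ be any terminal class of $A$. The restriction $\sigma|_B$ is primitive and growing. Its Perron eigenvalue $\theta$ is greater than $1$, and $|T_k(b)|\asymp\theta^k$ for $b\in B$. In particular $\alpha>1$.

The set $\mathcal R$ consists exactly of the non-empty factors of the words $T_k(b)$ with $b\in B$. Indeed, these words are recurrent by primitivity, and the converse follows from bounded gaps.

For $w\in\mathcal R$, let $k(w)$ be the least $k$ such that $|T_k(b)|\ge|w|$ for all $b\in B$. Then $\theta^{k(w)}\asymp|w|$, and $w$ is a factor of $T_{k(w)}(bb')$ for some two-letter word $bb'$ in the language of $\sigma|_B$.

Choose $j$ such that every $\sigma^j(b)$ with $b\in B$ contains all these two-letter words. Then $w$ occurs in every tile $T_{k(w)+j}(b)$ with $b\in B$. Any word of $\mathcal R$ at least twice as long as the longest of these tiles contains one of them. So there is an integer $K\geq 1$ such that
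$$w\text{ occurs in every }Z\in\mathcal R\text{ with }|Z|\ge K|w|. \tag{6}$$

If two occurrences of $w\in\mathcal R$ were at distance $p\le|w|/(2K)$, then $w$ would have period $p$ and length at least $K(p+1)$. This contradicts (6) and $(*)$. Therefore
$$\text{distinct occurrences of }w\text{ are more than }|w|/(2K)\text{ apart}. \tag{7}$$

**Step 3: some terminal class of $A$ has maximal growth.** Put $\Lambda(k)=|T_k(a)|$. Every letter $c$ satisfies $|T_k(c)|\le\Lambda(k+1)$. Call $c$ *large* if $|T_k(c)|\asymp\Lambda(k)$. Otherwise $|T_k(c)|=o(\Lambda(k))$, and we call $c$ *small*. The small letters form an invariant set.

Write $\sigma(a)=av$. Since $\alpha>1$, we have $|T_k(v)|=\Lambda(k+1)-\Lambda(k)\asymp\Lambda(k)$. So $v$ contains a large letter. Let $D'$ be a terminal class of the set of large letters that is reachable from this letter. The letters of $D'$ occur infinitely often in $z=av\sigma(v)\cdots$.

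For $c\in D'$, the word $\sigma(c)$ contains $c$ and at least one further occurrence of a large letter. Otherwise $|T_{k+1}(c)|/|T_k(c)|$ would tend to $1$.

Suppose that the images of the letters of $D'$, which all have the same alphabet, contain a small letter. Fix $c\in D'$. The word $\sigma^2(c)$ has at least four occurrences of letters of $D'$. So $\sigma^3(c)$ contains a non-empty run $v_0$ of small letters flanked by large letters.

Let $v_j$ be the run of small letters in $\sigma^{j+3}(c)$ that extends $\sigma(v_{j-1})$. By (N3), all $v_j$ with $j\ge1$ have the same flanking large letters $c_1,c_2$. For each fixed $j$ and all large $k$,
$$|T_k(v_{j+1})|\ge|T_{k+1}(v_j)|>|T_k(v_j)|.$$

Fix $J$. For large $k$, the words $T_k(c_1v_jc_2)$ with $1\le j\le J$ belong to $\mathcal R$ and have distinct lengths, all at most $3\Lambda(k+1)$. By (6), they all occur in a single $Z\in\mathcal R$ of length $3K\Lambda(k+1)$.

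Each of these $J$ words is determined by an occurrence of $T_k(c_1)$ and an occurrence of $T_k(c_2)$ in $Z$. By (7), the number of such occurrences is bounded independently of $k$ and $J$. This is a contradiction for large $J$.

Hence $D'$ is a terminal class of $A$. Taking $B=D'$ in Step 2 gives $\Lambda(k)\asymp\theta^k$. So $d=0$ and $\alpha=\theta$.

**Step 4: frequencies.** In the language of a primitive substitution, every word has a uniform frequency $\nu$, and the letter frequencies form a Perron eigenvector [Q, D2]. Apply this to $\sigma|_B$.

Let $w\in\mathcal R$ and $k=k(w)$. Let $N_w(bb')$ count the occurrences of $w$ in $T_k(bb')$ that start in $T_k(b)$. Up to ends of bounded length, a long $Z\in\mathcal R$ has the form $T_k(V)$ with $V$ in the language of $\sigma|_B$. Therefore the limit exists and equals
$$\operatorname{freq}(w)=\frac{\sum_{bb'}\nu(bb')N_w(bb')}{\sum_b\nu(b)|T_k(b)|}
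=\alpha^{-k}\,\frac{\sum_{bb'}\nu(bb')N_w(bb')}{\sum_b\nu(b)|\varphi(b)|}.$$
By (7), the integers $N_w(bb')$ are bounded independently of $w$. So the last fraction takes finitely many values. Finally, (6) and (7) give $0<\operatorname{freq}(w)\le2K/|w|$, so there are infinitely many distinct frequencies. ∎

## 6. Proofs of Theorem A and the Corollary

*Proof of Theorem A.* Let $L(x)=L(y)$. By the Morse–Hedlund theorem, either both words are ultimately periodic or neither is. Suppose that neither is. We show that the types $(d,\alpha)$ and $(e,\beta)$ are equivalent.

If $x$ is not recurrent, each sufficiently long prefix of $x$ occurs only once in $x$. Such a prefix has no left extension in $L(x)=L(y)$, so it is also a prefix of $y$. The same argument applies to $y$. Thus either $x=y$ or both words are recurrent.

Suppose first that some recurrent factor $u$ has unbounded gaps in one of the words, say in $x$. If $x$ is recurrent, apply Proposition 4.1. Otherwise $x=y$, and Lemmas 2.1 and 2.2 give two normal presentations of the indicator word of $u$, of types equivalent to $(d,\alpha)$ and $(e,\beta)$. Apply Proposition 3.2 to the first, with $(B_j)$ the prefixes given by the second. Both hypotheses hold with $K=1$, since here $f(g)\le\ell(j)$ if and only if $\operatorname{lev}g\le j$.

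In the remaining case, Proposition 5.1 applies to both words. It gives $d=e=0$ and $\alpha,\beta>1$. The words have the same set $\mathcal R$, and hence the same infinite set of frequencies. By the pigeonhole principle, two distinct frequencies can be written as
$$s\alpha^{-i}=s'\beta^{-j}\qquad\text{and}\qquad s\alpha^{-i'}=s'\beta^{-j'}$$
with the same $s$ and $s'$. Then $\alpha^{i-i'}=\beta^{j-j'}\ne1$, so the types are equivalent. ∎

*Proof of the Corollary.*

1. Let $z$ be a proper fixed point of $\sigma$, meaning that every letter occurs in $z$. Let $\varphi$ be letter-to-letter, and let $w$ be a prefix of $z$ containing all letters. The words $\sigma^n(w)$ are prefixes of $z$ of unbounded length, so $\sigma(w)=wv$ for some $v$. Add a new letter $a$, with $\sigma(a)=av$ and $\varphi(a)=\varphi(w)$. Then $\varphi\sigma^n(a)=\varphi\sigma^n(w)$. This is a presentation of $\varphi(z)$ whose type is the growth type of $\sigma$, so Theorem A applies.

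2. We use the construction of [DR, Section 3]. Let $M$ be the numeration language, over the alphabet $a_1<\dots<a_r$. Take a complete deterministic automaton, with initial state $q_0$ and transition map $\delta$, whose state determines both whether the input lies in $M$ and whether it represents an element of $X$. Put $\sigma(a)=aq_0$ and $\sigma(q)=\delta(q,a_1)\cdots\delta(q,a_r)$. Let $\varphi$ erase $a$ and the states rejecting $M$, and send each other state to $1$ or $0$ according to membership in $X$. This presents the characteristic word of $X$, and $|\varphi\sigma^{n+1}(a)|$ is the number of words of $M$ of length at most $n$. Apply Theorem A.

3. By the Curtis–Hedlund–Lyndon theorem, the factor maps are block maps $F$ and $F'$. The words $x^F$ and $y^{F'}$ have the same infinite orbit closure. So they have the same factors and are not ultimately periodic. Apply Lemma 2.2 and Theorem A. ∎

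## 7. Proof of Theorem B

We use two published results.

**Transitive subsystems** [BKK, Theorem B]. Let $z$ be a fixed point of a growing substitution $\sigma$. There is $m\ge1$ such that every transitive subsystem of the orbit closure of $z$ is the orbit closure of a suffix of a bi-infinite word
$$\cdots\sigma^{2m}(v)\sigma^m(v)\,v\,cc'\,w\,\sigma^m(w)\sigma^{2m}(w)\cdots,$$
where $w$ is non-empty and each of $c,c'$ is a letter or empty.

**Linear forms in logarithms** [Ma]. Let $\gamma_1,\gamma_2,\gamma_3$ be positive elements of a fixed real number field, and let $\operatorname{ht}$ be the absolute logarithmic height. Let $b_1,b_2,b_3$ be integers with $|b_i|\le N$, where $N\ge3$. If $\Xi=\prod_i\gamma_i^{b_i}\ne1$, then
$$\log|\Xi-1|\ge-C\log N\prod_i\max(1,\operatorname{ht}\gamma_i),$$
where $C$ depends only on the field.

The next lemma is a version of a theorem of Mignotte [Mi].

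**Lemma 7.1.** *Two tame sequences with multiplicatively independent rates $\theta,\eta>1$ have finitely many common values.*

*Proof.* Let the main terms be $Q_1(k)\theta^k$ and $Q_2(n)\eta^n$. Suppose that the values agree along pairs $(k,n)$ tending to infinity. Then $k\asymp n$, and
$$\Xi=\frac{Q_1(k)}{Q_2(n)}\,\theta^k\eta^{-n}$$
satisfies $|\Xi-1|=O(e^{-\varepsilon k})$ for some $\varepsilon>0$. The first factor has height $O(\log k)$. If $\Xi\ne1$, the bound above gives $\log|\Xi-1|\ge-O(\log^2k)$. So $\Xi=1$ for large $k$, and hence $\operatorname{ht}(\theta^k\eta^{-n})=O(\log k)$.

On the other hand, $\theta$ and $\eta$ are $S$-units in $\mathbb Q(\theta,\eta)$ for some finite set $S$ of places. The logarithmic embedding maps the $S$-units onto a lattice, its kernel consists of roots of unity, and the height is a norm of the image. The images of $\theta$ and $\eta$ are independent over $\mathbb Z$, and hence over $\mathbb R$. So $\operatorname{ht}(\theta^k\eta^{-n})\ge\mathrm{const}\cdot k$, a contradiction. ∎

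*Proof of Theorem B.* Put $\mathcal C=L(x)\cap L(y)$. After taking powers, we may assume that both presentations are normal. Every letter leads to a terminal class of the alphabet, on which the substitution is primitive and growing. So all rates exceed $1$.

**Step 1: every infinite word $\xi$ with $L(\xi)\subseteq\mathcal C$ is ultimately periodic.** By compactness, $\xi=\varphi(\xi')$ for some $\xi'$ in the orbit closure of $z$. Apply the cited theorem of [BKK] to the orbit closure of $\xi'$. It gives a word
$$z'=u\,w\,\sigma^m(w)\,\sigma^{2m}(w)\cdots,$$
with $u$ finite and $w$ non-empty, such that $L(z')=L(\xi')$.

Extend $\sigma^m$ to a new letter by $a'\mapsto a'w$, and put $\varphi(a')=\varphi(u)$. This is a presentation of $\varphi(z')$ of type $(d,\theta^m)$, for some $d$ and some rate $\theta$ of a letter of $\sigma$. The word $\varphi(z')$ has the same factors as $\xi$.

The same construction applies to $\tau$. The two types obtained are inequivalent, so $\xi$ is ultimately periodic by Theorem A.

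**Step 2: these words $\xi$ have a common eventual period $P$.** Suppose that $L(vvv\cdots)\subseteq L(x)$ with $v$ non-empty. Then $vvv\cdots$ contains tiles of every level. Hence it contains tiles of arbitrarily high level from some terminal class $B$ of $A$, and therefore all tiles of letters of $B$. These tiles have unbounded length, so their factors are exactly the words of $L(vvv\cdots)$.

Thus $B$ determines the least period of $vvv\cdots$. There are finitely many terminal classes, and we take for $P$ a common multiple of the periods that arise.

**Step 3: words of $\mathcal C$ are periodic outside a bounded window.** A *defect* of a word $W$ is a position $i$ such that $W_i$ and $W_{i+P}$ exist and differ. Let $F$ be the block map of length $P+1$ that marks defects by $1$ and other positions by $0$.

By Lemmas 2.2 and 3.1, all but finitely many gaps of $x^F$ are values of finitely many tame sequences whose rates are powers of rates of $\sigma$. The same holds for $y^F$ and $\tau$. By Lemma 7.1, $x^F$ and $y^F$ have finitely many gaps in common. Consecutive defects in words of $\mathcal C$ are therefore at bounded distance.

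If words of $\mathcal C$ had arbitrarily many defects, compactness would give an infinite word $\xi$ with $L(\xi)\subseteq\mathcal C$ and infinitely many defects. This contradicts Steps 1 and 2.

For $W\in\mathcal C$ with first defect $i_0$ and last defect $i_1$, call $W_{i_0}\cdots W_{i_1+P}$ the *core* of $W$. We have shown that only finitely many cores occur.

**Step 4: conclusion.** A word with core $U$ is obtained by extending $U$ with period $P$, by $i$ letters to the left and $j$ letters to the right. The set of pairs $(i,j)$ for which this extension lies in $\mathcal C$ is downward closed in $\mathbb N^2$. It is therefore a finite union of products of two initial segments of $\mathbb N$, each finite or infinite. For each such product, the factors of the corresponding extensions form a set $L(\cdots vv\,u\,ww\cdots)\subseteq\mathcal C$. Here $v$ or $w$ is empty when the corresponding segment is finite.

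A word without defects is a factor of $vvv\cdots$ for one of the finitely many words $v$ of length $P$. For each such $v$, the set $\mathcal C\cap L(vvv\cdots)$ is either finite or all of $L(vvv\cdots)$. In both cases it is a finite union of sets of the required form. ∎
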